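\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\wsat}{\mathrm{wsat}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\nul}{\operatorname{nul}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bh}{\mathbf{h}}

\title{Sharp threshold for weak $K_4$-saturation stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The number $\wsat(G,K_4)$ is the least number of edges of $G$ from which all the others can be recovered by repeatedly completing copies of $K_4$. It equals $2n-3$ for $G=K_n$. Kor\'andi and Sudakov asked how sparse the random graph $G(n,p)$ can be while keeping this value. We prove that there is a sharp threshold at $np^4=4/27$. The constant comes from Tutte's enumeration of 4-connected planar triangulations.
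\end{abstract}

\section{Introduction}

Let $G$ be a {\it host} graph and $H$ a {\it pattern} graph. A spanning subgraph $F\subset G$ is {\it weakly $(G,H)$-saturated} if the missing edges of $G$ can be added to $F$ one at a time so that each creates a new copy of $H$. The least number of edges in such an $F$ is the {\it weak saturation number} $\wsat(G,H)$. The notion is due to Bollob\'as~\cite{Bol}, and Lov\'asz~\cite{Lov} proved that
$$
\wsat(K_n,K_s)=(s-2)n-\binom{s-1}{2}.
$$

Kor\'andi and Sudakov~\cite{KS} discovered that this number is {\it stable}: for constant $p$, the equality
\begin{equation}\label{stab}
\wsat(G(n,p),K_s)=\wsat(K_n,K_s)
\end{equation}
holds {\it whp}, that is, with probability tending to 1. Kalinichenko and Zhukovskii~\cite{KZ} extended this to other patterns, including all complete bipartite graphs, and found the order of the stability threshold for stars. An asymptotic version for all patterns appears in~\cite{KMMT}.

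Kor\'andi and Sudakov asked for the range of $p$ in which (\ref{stab}) holds. Bidgoli, Mohammadian, Tayfeh-Rezaie and Zhukovskii~\cite{BMTZ} proved that a threshold exists and that, up to logarithmic factors, it lies between $n^{-2/(s+1)}$ and $n^{-1/(2s-3)}$. For triangles, Cohen Antonir, Peled, Shapira, Tyomkyn and Zhukovskii~\cite{CPSTZ} showed that it is $n^{-1/3-o(1)}$. For $K_4$, the published bounds on the exponent are $-2/5$ and $-1/5$. We settle this case, including the leading constant.

\begin{theorem}\label{main}
Let $\varepsilon>0$ be constant.
\begin{itemize}
\item If $np^4\le \frac{4}{27}-\varepsilon$, then whp $\wsat(G(n,p),K_4)\neq 2n-3$.
\item If $np^4\ge \frac{4}{27}+\varepsilon$, then whp $\wsat(G(n,p),K_4)=2n-3$.
\end{itemize}
\end{theorem}

To our knowledge, this is the first sharp threshold for (\ref{stab}) for any $s$. We conjecture that the threshold is $np^s=4/27$ for every $s\ge4$, but we prove this only for $s=4$.

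Let us explain the constant. Call a triangulation of a labelled 4-gon {\it irreducible} if it has an inner vertex and every 3-cycle bounds a face. By Tutte~\cite{Tutte} (see also~\cite[Proposition 5]{Fusy}), the number of these with $k\ge1$ inner vertices is
\begin{equation}\label{tutte}
q_k=\frac{2}{(k+1)(2k+1)}\binom{3k}{k}=\left(\frac{27}{4}+o(1)\right)^k.
\end{equation}
Suppose such a triangulation lies in the neighbourhood of a vertex $z$. Spending two initial edges on each inner vertex, we can recover one side of the 4-gon from the other three sides and the edges at $z$. Each inner vertex needs four edges of the host, so these cones become available at $np^4=4/27$.

The main work is to show that nothing cheaper exists. For triangles, the obstruction is the fundamental group of the clique complex~\cite{CPSTZ}. For $K_4$, that group is already trivial in the relevant range, so we fill cycles in a graph whose nodes are the {\it edges} of the host. We attach a planar stress to each filling and use linear algebra to show that a minimal filling is either too dense to appear or consists almost entirely of cones over irreducible triangulations.

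Several ideas are borrowed. Claim~\ref{body} adapts the clique process of Balogh, Bollob\'as and Morris~\cite{BBM}. Local-to-global arguments go back to Gromov and were applied to random complexes in~\cite{BHK,CPSTZ}. The use of rigidity is modelled on the proofs of the lower bound theorem by Kalai~\cite{Kalai} and Fogelsanger~\cite{Fog}, and on Lov\'asz and Yemini~\cite{LY}. Filling a 4-cycle by a chain of triangulated quadrilaterals follows Luria and Peled~\cite{LP}.

Section~\ref{s0} proves the first part of Theorem~\ref{main} from a counting lemma, which is established in Section~\ref{scount}. Section~\ref{s1} proves the second part. Throughout, $\lambda=np^4$, and $v(W)$, $e(W)$ are the numbers of vertices and edges of a graph $W$.

\section{Proof of the first part of Theorem~\ref{main}}\label{s0}

The range $p\le n^{-2/5}$ is covered by~\cite[Theorem 3.1]{BMTZ}, so assume $p\ge n^{-2/5}$ and $\lambda\le 4/27-\varepsilon$.

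A graph is {\it sparse} if each subgraph with $v$ vertices has at most $5v$ edges. A sparse graph on $v$ vertices has a vertex of degree at most 10, an independent set of size $v/11$, and $O(v)$ cliques. A graph without isolated vertices is {\it linked} if any two edges are joined by a sequence of edges in which consecutive ones lie in a common triangle.

\subsection{Bodies}

Define {\it bodies} recursively. An edge and a triangle are bodies. The union of two bodies is a body if they have exactly two common vertices and these are adjacent in both ({\it gluing}). Adding an edge that creates a $K_4$ to a body gives a body ({\it closing}). Every body is linked.

\begin{claim}\label{body}
If $G$ is a linked graph on $n$ vertices and $\wsat(G,K_4)\le 2n-3$, then $G$ is a body.
\end{claim}

\begin{proof}
Take a weakly saturated $F$ with at most $2n-3$ edges. We keep the present edges partitioned into classes, starting with the single edges of $F$, and give a class with $v$ vertices the weight $2v-3$. If the edges of a present triangle lie in several classes, merge these classes. If a missing edge of $G$ completes a $K_4$ inside a class, add it to that class. The process ends with the single class $G$, of weight $2n-3$.

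Adding an edge preserves the total weight. Merging two classes decreases it, since they share two vertices. Merging three classes does not increase it, and preserves it only if their pairwise intersections are the three vertices of the triangle. So every merge is of the last kind, and all classes are bodies.
\end{proof}

\subsection{Circulations and stresses}

Fix a set $X$ of at most three {\it free} vertices. The {\it nodes} of a graph $B$ are its free vertices and its edges without free ends. Its {\it hinges} are its edges with two free ends and its triangles with at most one free vertex. Let $Y_X(B)$ be the bipartite inclusion graph between nodes and hinges. It is connected if $B$ is linked.

A {\it circulation} is an element $\gamma$ of the rational cycle space of $Y_X(B)$. A hinge is {\it active} if $\gamma$ is non-zero on an edge at it, and $\beta(\gamma)$ is the number of active hinges. If $X$ spans a triangle, its three nodes and three hinges form a hexagon $\gamma_X$. Otherwise we call $X$ {\it admissible}. In that case every non-zero circulation has an active triangle.

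Let $\bt,\bs,\bh,\bh'$ be real vectors indexed by the vertices, with algebraically independent coordinates, and place each vertex $u$ at the point $(t_u,s_u)$. This is the {\it generic position}. The {\it special position} is obtained by setting $t_u=0$ for $u\in X$. The only collinear triple can then be $X$.

Let $L(U)$ be the space of vectors supported on $U$ and orthogonal to $\mathbf 1,\bt,\bs$. A {\it stress} of a graph $W$ is a symmetric matrix with rows in $L(V(W))$ whose non-zero off-diagonal entries correspond to edges. Write $\rank_d W$ for the rank of $W$ in the generic $d$-dimensional rigidity matroid. In generic position, the stresses form a space of dimension $e(W)-\rank_2W$, and those that annihilate $\bh,\bh'$ form a space of dimension $e(W)-\rank_4W$. We call $W$ {\it 4-rigid} if $\rank_4W=4v(W)-10$.

Let $K$ be a $K_4$, or the triangle $X$ in special position. Then $L(V(K))$ is spanned by a vector $d_K$, and the stresses of $K$ are the multiples of $\omega_K=d_Kd_K^T$. A family of graphs is {\it affinely rigid} if every function on the vertices that is affine on each member is affine on the union. This holds, for example, if the members are connected through shared non-collinear triples.

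We now attach a stress in special position to a circulation $\gamma$. Put $\xi_a=e_a$ for a free vertex $a$, and $\xi_{uu'}=(t_{u'}e_u-t_ue_{u'})/(t_{u'}-t_u)$ for a node $uu'$, where $e_u$ is a unit vector. For a hinge $\sigma$, let $w_\sigma=\sum_\alpha\gamma(\sigma\to\alpha)\xi_\alpha$, summed over the adjacent nodes. Then $\sum_\sigma w_\sigma=0$. Each $w_\sigma$ is a multiple of a fixed vector $\delta_\sigma$ with support $\sigma$ that is orthogonal to $\mathbf 1,\bt$. Since $\gamma$ is rational, $w_\sigma\ne0$ exactly when $\sigma$ is active. Hence
$$
\Omega(\gamma)=\sum_{\sigma\text{ active}}\frac{w_\sigma w_\sigma^T}{\langle w_\sigma,\bs\rangle}
$$
is a stress. It depends linearly on $\gamma$ and has rank at most $\beta(\gamma)$.

\begin{claim}\label{omega}
Let $\gamma\neq0$.
\begin{enumerate}
\item The diagonal entry of $\Omega(\gamma)$ is non-zero at every vertex of an active hinge. If the graph is sparse, then $\beta(\gamma)=O(\rk\Omega(\gamma))$.
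\item If $\rk\Omega(\gamma)=1$, then either the union of the active hinges is a $K_4$, or $\gamma$ is a multiple of $\gamma_X$. This applies whenever the active hinges cover at most four vertices or there are only three of them.
\end{enumerate}
\end{claim}

\begin{proof}
The forms $\langle w_\sigma,\bs\rangle$ in $\bs$ are pairwise non-proportional, so their reciprocals are linearly independent. This gives the first assertion. An independent set in the union of the active hinges then gives a non-singular diagonal submatrix.

Suppose that the $w_\sigma$ span a space of dimension at least 3. By the Sylvester--Gallai theorem, two of them, $w_\sigma$ and $w_\tau$, span a plane containing no third one. Specialize $\bs$ so that their two denominators equal $\epsilon\to0$ while the others stay away from zero. Then $\epsilon\Omega(\gamma)\to w_\sigma w_\sigma^T+w_\tau w_\tau^T$, so the rank is at least 2.

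Thus, in rank one, there are at least three active hinges and their vectors span a plane. Each vertex of their union is missed by at most one of them. So the union is a clique on $m$ vertices with $3(m-3)\le m$, and if $m=3$, the hinges are the three edges inside $X$. The last assertion holds because in both cases the image of $\Omega(\gamma)$ lies in a space of dimension one.
\end{proof}

We use three known results.
\begin{itemize}
\item[(F1)] (Lov\'asz~\cite{Lov}; see also~\cite{LY}.) For non-zero subspaces $F_i$ and a hyperplane $\Pi$ that is generic with respect to them, $\dim\sum_i(F_i\cap \Pi)$ is the minimum of $\sum_I(\dim\sum_{i\in I}F_i-1)$ over all partitions of the index set into parts $I$.
\item[(F2)] (Mirandola and Z\'emor~\cite[Theorem 3.3]{MZ}, the case of trivial stabilizer.) If non-zero tensors $f_i\otimes g_i$ form a connected matroid, then its rank is at least $\dim\langle f_i\rangle+\dim\langle g_i\rangle-1$.
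\item[(F3)] (Whiteley~\cite{Whi}.) In generic position, a set of vectors $d_K$, where the $K$ are 4-sets, is independent if and only if any $k\ge1$ of these 4-sets cover at least $k+3$ vertices. Consequently, if the $d_K$ form a connected matroid, the family is affinely rigid.
\end{itemize}

\begin{claim}\label{iso}
If symmetric matrices $\Omega_i$ sum to zero and the image of $\Omega_i$ lies in a subspace $L_i$, then
$2\dim\sum_i L_i\le\sum_i(2\dim L_i-\rk\Omega_i)$.
\end{claim}

\begin{proof}
Write $\Omega_i$ as a signed sum of $r_i=\rk\Omega_i$ squares of vectors from its image. If $D$ has all these vectors as rows, then $D^TAD=0$ for a non-singular diagonal matrix $A$. Hence $\rk D\le\frac12\sum r_i$. Finally, $\dim\sum L_i\le\rk D+\sum(\dim L_i-r_i)$.
\end{proof}

Let $\cK$ be a family of copies of $K_4$, possibly together with the triangle $X$. Let $Z$ be a set of vertices that is covered by $\cK$ and meets every member. In special position, assume that no $K_4$ in $\cK$ has three free vertices. Let $\varrho_Z$ be the rank of the matroid of the tensors $d_K|_Z\otimes d_K$, and call its connected components {\it $Z$-components}. For a $Z$-component $\cC$, let $Z_\cC$ be the part of $Z$ that it covers. Let $\mu(\cC)$ be the dimension of the space of vectors in $\langle d_K:K\in\cC\rangle$ that vanish on $Z$. A combination of the $\omega_K$, $K\in\cC$, whose rows in $Z$ vanish has rank at most $\mu(\cC)$.

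\begin{claim}\label{ext}
Suppose that, in each $Z$-component $\cC$, the copies of $K_4$ cover $Z_\cC$ and split into affinely rigid families, each having three non-collinear vertices outside $Z$. Then the number $e_Z$ of edges of $\bigcup\cK$ that meet $Z$ satisfies
$$
e_Z-2|Z|\ge\varrho_Z\ge\sum_\cC\bigl(2|Z_\cC|+\mu(\cC)-1\bigr).
$$
\end{claim}

\begin{proof}
A function supported on $Z$ and affine on each $K_4$ of $\cC$ vanishes on $Z_\cC$. So the vectors $d_K|_Z$ span a space of dimension $|Z_\cC|$, and (F2) gives the second inequality.

The rows of a stress indexed by $Z$ are determined by $e_Z$ entries, which satisfy $2|Z|$ equilibrium equations. A dependency between these equations is an infinitesimal motion that fixes the vertices outside $Z$. Its coordinates are affine on each $K_4$, so they vanish. This gives the first inequality.
\end{proof}

\subsection{Fillings and blocks}

Let $X$ be admissible for $B$. The {\it cells} of $B$ are its copies of $K_4$ and the members of a given collection of subgraphs, called {\it blocks} and defined below. A {\it filling} of a circulation $\gamma$ is an expression of $\gamma$ as a sum of {\it terms}, each a non-zero circulation in $Y_X$ of a cell. We often identify a term with its cell. The {\it support} of a filling is the union of its cells. A filling is {\it minimal} if it has the fewest terms and, subject to this, the fewest blocks.

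The terms of a minimal filling are linearly independent and have the following property.
\begin{itemize}
\item[(M)] If each active hinge of the sum of $j\ge1$ terms lies in one of $k\le2$ given copies of $K_4$, then $j\le k$. If $k=1$, the term is a $K_4$.
\end{itemize}
For $k=2$, note that the two graphs $Y_X$ have a connected or empty intersection, so the sum splits into two circulations.

The {\it pieces} of a family of terms are the classes generated by the relation of having a common active triangle. Each piece is affinely rigid. In any subfamily of a minimal filling, the sum of each piece has an active triangle, and this triangle is also active in the sum of the subfamily. So the number of pieces is at most $\beta$ of that sum.

Let $a,c$ be non-adjacent in $B$. An {\it end} is a path from $a$ to $c$ in $Y_X(B)$ of one of two kinds:
$$
a,\ auu',\ uu',\ cuu',\ c\qquad\text{or}\qquad a,\ ay,\ y,\ yc,\ c.
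$$
The first is called a {\it rung}. The {\it vertices} of the end are $u,u'$ or $y$, respectively. In $B+ac$, the hinge $ac$ completes the end to a hexagon in the clique $acuu'$ or $acy$. An {\it $ac$-loop} is a cycle formed either by two rungs, with $X=\{a,c\}$, or by one end of each kind, with $X=\{a,c,y\}$.

Blocks are defined recursively. A {\it block} is a graph $W+ac$, where $W$ is the support of a minimal filling of an $ac$-loop that uses only earlier blocks, $W$ is 4-rigid, and $W+ac$ is 5-connected. We fix one such filling for each block. A block on $v$ vertices has at least $4v-9$ edges and is dependent in the 4-dimensional rigidity matroid.

A minimal filling of an $ac$-loop has one piece. Indeed, the sum of any piece is supported on the hinges of the loop, so it uses all of them. By induction, both $W$ and $W+ac$ are linked.

\begin{claim}\label{rank}
If a minimal filling of $\gamma$ has $k$ pieces and support $W$, then
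$$
\rank_4W\ge4v(W)-9k-\rk\Omega(\gamma)\ge4v(W)-10\beta(\gamma).
$$
\end{claim}

\begin{proof}
Consider the map $\Phi(\Omega)=(\Omega\bh,\Omega\bh')$ on generic stresses. Its image on $W$ has dimension $\rank_4W-\rank_2W$ and lies in the generic hyperplane $\Pi=\{(f,f'):\langle f,\bh'\rangle=\langle f',\bh\rangle\}$. Every cell $b$ is 4-rigid, so by a dimension count $\Phi$ maps its stresses onto $\Pi\cap(L(V(b))\oplus L(V(b)))$.

By (F1), $\rank_4W-\rank_2W\ge\sum_i(2\rho_i-1)$ for some partition of the terms, where $\rho_i$ is the dimension of the sum of the spaces $L(V(b))$ over the $i$th part. Passing to special position does not increase $\rho_i$. Let $r_i\ge1$ be the rank of $\Omega$ of the sum of the $i$th part. By Claim~\ref{iso} and the affine rigidity of the pieces,
\begin{equation}\label{part}
\sum_i(2\rho_i-1)\ge2(v(W)-3k)-\rk\Omega(\gamma)+\sum_i(r_i-1).
\end{equation}
The union of each piece is linked, so $\rank_2W\ge2v(W)-3k$.
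\end{proof}

A $K_4$-term has at least three active hinges. If it has exactly three, it is a multiple of a hexagon. We then draw it as a triangle whose corners are its three nodes and whose sides are its three hinges. Every free vertex of the clique is a corner, and the other corners are the edges of a star that covers the non-free vertices. If the clique has at most one free vertex, we call the centre of this star the {\it hub}.

Suppose that two such terms have a common active hinge and cancel on it. Then the two sides have the same corners, and we can glue them. This produces a surface, which is oriented by the directions of the flows.

\begin{claim}\label{facet}
Let $X$ be admissible and let $\cK$ be a set of copies of $K_4$. Let $\deg\sigma$ count the members containing a hinge $\sigma$. Let $\rho$ be the rank of the vectors $\delta_\sigma$ of these hinges, and let $\nu$ be the dimension of the space of linear relations between the $\omega_K$ in special position. Then
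$$
\sum_{\sigma:\,\deg\sigma\ge1}(\deg\sigma-1)\le2|\cK|-\rho+2\nu .
$$
\end{claim}

\begin{proof}
A clique has $j\in\{3,4\}$ hinges, and their vectors satisfy a $(j-2)$-dimensional space of relations $\sum c_\sigma\delta_\sigma=0$ over $\mathbb Q(\bt)$. For a non-zero relation, $\sum c_\sigma\delta_\sigma\delta_\sigma^T/\langle\delta_\sigma,\bs\rangle$ is a non-zero multiple of $\omega_K$. So cliques with independent stresses have independent relation spaces. Hence the number of hinges is at least $\rho+\sum_K(j-2)-2\nu$.
\end{proof}

\begin{claim}\label{tight}
If the support $W$ of a minimal filling of an $ac$-loop is not 4-rigid, then the vertices of the two ends lie in one component of the common neighbourhood of $a$ and $c$ in $W$.
\end{claim}

\begin{proof}
Put $v=v(W)$. In Claim~\ref{rank}, we have $k=1$ and $\rk\Omega(\gamma)\le2$. As $W$ is not 4-rigid, the left side of (\ref{part}) equals $2v-8$ and all $r_i=1$. By Claim~\ref{omega} and (M), each part is a single $K_4$. So there are $2v-8$ terms. Applying (F1) and (\ref{part}) in special position shows that their stresses are independent in that position.

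The vectors $\delta_\sigma$ have rank $v-2$, so Claim~\ref{facet} gives $\sum(\deg\sigma-1)\le3v-14$. On the other hand, each term has at least three active hinges. Apart from the four hinges of the loop, each of these is active in at least two terms. Therefore,
$$
\sum(\deg\sigma-1)\ge\tfrac12\bigl(3(2v-8)-4\bigr)=3v-14.
$$
Equality holds, so the terms form a connected surface with $2v-8$ triangles and four boundary sides. By Euler's formula, it has at most $v-1$ vertices.

The non-free corners are the edges of a connected graph $\mathcal T$ on the $v-|X|$ non-free vertices, and every free vertex is a corner. This already accounts for $v-1$ surface vertices. Hence $\mathcal T$ is a tree and each free vertex $x$ occurs once on the surface. The triangles around $x$ form a fan, so their non-free corners form a subtree $\mathcal T_x$. All its vertices are neighbours of $x$.

The subtree $\mathcal T_a\cap\mathcal T_c$ contains the edge $uu'$ of each rung of the loop. If $X=\{a,c,y\}$, the three subtrees meet pairwise because of the sides $ay$ and $cy$. So they have a common vertex, which is a neighbour of $y$ in $\mathcal T_a\cap\mathcal T_c$.
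\end{proof}

\subsection{Fillings in a non-random graph}

Consider the following properties of a graph $G$ on $n$ vertices.
\begin{itemize}
\item[(P1)] Every subgraph with $v\le\ln^{200}n$ vertices has at most $4v+v\ln^{-0.9}n$ edges.
\item[(P2)] If a minimal filling of a circulation $\gamma$ in a subgraph of $G$ covers $v\le\ln^{200}n$ vertices, then $v\le\beta(\gamma)\ln^2n$.
\end{itemize}
Put $\Lambda=\ln^3n$.

\begin{claim}\label{local}
Suppose that $G$ satisfies (P1) and (P2), and that $n$ is large. Then every body $B\subset G$ has a collection of blocks, each with at most $4\ln^2n$ vertices, with the following property. For every admissible $X$, every cycle of length $\ell$ in $Y_X(B)$ has a filling with at most $\Lambda\ell^{3/2}$ terms.
\end{claim}

\begin{proof}
We use induction on the construction of $B$. An edge and a triangle are trivial: the only possible cycle is the hexagon $\gamma_X$, which admissibility excludes. The bound extends from cycles to closed walks by superadditivity. By (P1), the graph $Y_X$ of a cell has at most $\Lambda$ vertices. We first prove the weaker bound $2\Lambda^7\ell^{3/2}$ and then improve it.

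{\it Gluing.} The two graphs $Y_X$ share either one node or one path of length two. So a cycle is a sum of at most two closed walks of length at most $\ell+2$, one on each side. The weaker bound follows.

{\it Closing.} Let the new body be $B+ac$, where $a$ and $c$ have adjacent common neighbours $b,b'$. Add to the collection all blocks with at most $4\ln^2n$ vertices that come from minimal fillings of $ac$-loops in $B$. Say that two common neighbours $y,y'$ of $a,c$ are {\it tied} if the triangles $acy$ and $acy'$ lie in a common $K_4$ or a common new block.

Suppose that a minimal filling of an $ac$-loop has $\tau\le23\Lambda$ terms. We show by induction on $\tau$ that any vertex of one end is joined to any vertex of the other by at most $\Lambda\tau$ ties. By (P2), the support $W$ has at most $4\ln^2n$ vertices. If $W$ is not 4-rigid, apply Claim~\ref{tight}. If $W+ac$ is a block, one tie suffices.

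Otherwise a set $S$ of at most four vertices separates $W+ac$. Add the hexagons of the two ends to the terms, with signs, so that the total is zero. Blocks are 5-connected, so each term lies on one side of $S$. Assign the terms inside $S$ so that the two ends are on the same side if possible. The sum of either side is then a circulation on $S$.

A side without an end would contradict Claim~\ref{omega} and (M), since it has a term with a vertex outside $S$. So each side has one end, neither end is inside $S$, and the sum of a side has unit flow through the hinge $ac$. Thus $S=\{a,c,u,u'\}$, where $u,u'$ are not free, and this sum is the hexagon of the rung $uu'$. Each side now fills the loop formed by its own end and this rung. If $X=\{a,c,y\}$, then one side avoids $y$, and for that side we replace $X$ by $\{a,c\}$. The induction hypothesis applies to both sides.

An $ac$-loop has length 8 and hence a filling with at most $23\Lambda$ terms. So every common neighbour $y$ of $a,c$ is joined to $b$ by at most $23\Lambda^2$ ties. The cell of each tie stays linked when $ac$ is removed.

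Now let $X$ be admissible for $B+ac$, and take a cycle of length $\ell$ in $Y_X(B+ac)$. Suppose that it passes between two old nodes through a new hinge. We replace this passage by an old path of length at most $\Lambda$ inside a cell containing the hinge, at the cost of one term. The cycle passes at most once through the node $ac$, say from the hinge $acy$ to the hinge $acy'$. Following the ties from $y$ to $b$ to $y'$, we replace this passage by an old walk of length $O(\Lambda^3)$, at the cost of $O(\Lambda^2)$ terms. The result is a closed walk of length at most $\Lambda^4\ell$ in $Y_X(B)$, and the weaker bound follows.

{\it Improving the bound.} Take a shortest cycle $\gamma$ that violates the claim, and let $\ell$ be its length. Suppose that two of its vertices divide it into arcs of lengths $i\le j$ and are at distance $d<i/10$ in $Y_X$. Then $\gamma$ is a sum of two shorter closed walks, and $(i+d)^{3/2}+(j+d)^{3/2}\le(i+j)^{3/2}$ gives a contradiction.

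Divide $\gamma$ into four nearly equal consecutive arcs $P_1,\ldots,P_4$. By the above, opposite arcs are at distance $\Omega(\ell)$. Map $Y_X$ to the plane by $(\mathrm{dist}(\cdot,P_1),\mathrm{dist}(\cdot,P_2))$, linearly on the edges. The image of $\gamma$ winds once around a square of side $\Omega(\ell)$, while the winding number of a term vanishes outside a square of side $\Lambda$. So every filling has $\Omega(\ell^2/\Lambda^2)$ terms.

Comparing with the weaker bound gives $\ell=O(\Lambda^{18})$. Hence a minimal filling covers $O(\Lambda^{35})$ vertices, and (P2) reduces this to $\ell\ln^2n$. Its terms are linearly independent, so by (P1) there are $O(\ell\ln^2n)\le\Lambda\ell$ of them, a contradiction.
\end{proof}

\subsection{Fillings in the random graph}

The constant $27/4$ enters through the following lemma.

\begin{lemma}\label{count}
Let $C$ be a constant and let $v\le\ln^{200}n$. Consider the sparse graphs $W$ on $v$ vertices that are supports of a minimal filling of some $\gamma\ne0$, with both $e(W)-4v$ and $\beta(\gamma)$ at most $Cv\ln^{-0.9}n$. Up to isomorphism, there are at most $(27/4+o(1))^v$ of them, uniformly in $v$.
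\end{lemma}

Let $G=G(n,p)$. A graph with $v$ vertices and $4v+j$ edges has at most $\lambda^vp^j$ expected copies in $G$. There are $v^{O(v)}$ graphs with $v$ vertices and $O(v)$ edges, which is $n^{o(j)}$ if $v\le\ln^{200}n$ and $j\ge v\ln^{-0.9}n$. So (P1) holds whp.

Given (P1), a support that violates (P2) is covered by Lemma~\ref{count} and has $v>\ln^2n$. By Claim~\ref{rank}, it has at least $4v-10v/\ln^2n$ edges. The expected number of such supports is at most $\sum_{v>\ln^2n}(27\lambda/4+o(1))^v=o(1)$. So (P2) holds whp.

Whp $G$ and all its vertex neighbourhoods are connected, so $G$ is linked. Suppose that $\wsat(G,K_4)=2n-3$. Then $G$ is a body by Claim~\ref{body}.

Consider any wheel in $G$ with four spokes. Its spokes and triangles form a cycle $\gamma$ of length 8 in $Y_\varnothing(G)$. By Claim~\ref{local}, $\gamma$ has a minimal filling whose support $W$ has $v\le\ln^{200}n$ vertices. This filling has one piece and $\rk\Omega(\gamma)\le2$. So Claim~\ref{rank} gives $J:=e(W)-4v+12\ge1$.

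The expected number of wheels contained in a sparse support of this kind is at most
$$
n^5p^8\sum_W v^5\lambda^{v-5}p^J,
$$
where the sum runs over isomorphism types. The types with $J\ge v\ln^{-0.9}n$ contribute $\sum_{J\ge1}n^{o(J)}p^J=o(1)$ to the sum. By Lemma~\ref{count}, the others contribute $O(p)$. But whp $G$ has $\Omega(n^5p^8)$ wheels, so whp some wheel has no such filling. This proves the first part of Theorem~\ref{main}. $\Box$

\section{Proof of Lemma~\ref{count}}\label{scount}

All graphs in this section are sparse. We first show that a filling uses about two cliques per vertex. We then assemble almost all of these cliques into a surface of small genus and count the surfaces.

\subsection{Counting edges}

Fix a minimal filling of $\gamma$. Let $T$ be a set of vertices containing $X$, the active hinges of $\gamma$ and all blocks of the filling. Let $Z$ consist of the other vertices of the support, and let $\cK$ be the set of terms that meet $Z$. These terms are copies of $K_4$. Put $J=e_Z-4|Z|$.

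\begin{claim}\label{gain}
If $Z\neq\varnothing$, then $J\ge1$ and $\cK$ covers $O(J)$ vertices of $T$. Moreover, $\varrho_Z\ge2|Z|$ in special position.
\end{claim}

\begin{proof}
The stress of the sum of $\cK$ has zero rows in $Z$, so the same holds for each $Z$-component $\cC$. By Claim~\ref{omega}, the active hinges of the sum $\gamma_\cC$ lie in $T$. Each piece of $\cC$ contains one of its active triangles, so Claim~\ref{ext} applies.

By Claim~\ref{omega} and (M), $\mu(\cC)\ge\rk\Omega(\gamma_\cC)\ge2$. The number of pieces is at most $\beta(\gamma_\cC)=O(\mu(\cC))$. A piece with $m$ vertices in $T$ spans all dependencies between them, so $\cC$ covers at most $\mu(\cC)+3\beta(\gamma_\cC)=O(\mu(\cC))$ vertices of $T$. Finally, $J\ge\sum_\cC(\mu(\cC)-1)$.
\end{proof}

\begin{claim}\label{blockgain}
Let $b$ be a block. Let $T$ contain the vertices of all blocks of its filling and at least five vertices of $b$, and suppose that $Z=V(b)\setminus T\ne\varnothing$. Then more than $4|Z|$ edges of $b$ meet $Z$.
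\end{claim}

\begin{proof}
Add the hexagons of the two ends to the filling, so that all terms sum to zero, and consider the terms that meet $Z$. As before, the active hinges of the sum of each $Z$-component lie in $T$. Split the $K_4$-terms of each $Z$-component into pieces.

If the sum of some piece has no active triangle, then it is zero or a multiple of $\gamma_X$. By minimality, this piece contains the whole filling. Then there is a single $Z$-component, it has $\mu\ge2$, and Claim~\ref{ext} finishes the proof.

Otherwise the sum of each piece has an active triangle, which lies in $T$, and Claim~\ref{ext} again applies. The only other active hinges of this sum that can meet $Z$ are edges inside $X$. They can be removed by subtracting a multiple of $\gamma_X$, and this is needed only if the piece covers $X$. What remains is a non-zero circulation in $T$, so $\mu(\cC)\ge1$ for every $\cC$.

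If $\mu(\cC)=1$, then all these circulations lie on the same $K_4$, and by affine rigidity $\cC$ has no other vertices in $T$. If $e_Z\le4|Z|$, then all $\mu(\cC)=1$ and the sets $Z_\cC$ are disjoint. So this $K_4$ separates $b$, a contradiction.
\end{proof}

\subsection{Counting cliques}

In this subsection, the matroid of a family $\cA$ of copies of $K_4$ is that of the $\omega_K$ in {\it generic} position. Write $\varrho(\cA)$ for its rank, $\nul(\cA)=|\cA|-\varrho(\cA)$, and $v(\cA)$ for the number of covered vertices. If the matroid is connected, then (F2) and (F3) give $\varrho(\cA)\ge2v(\cA)-7$. The union is then affinely rigid and so has at least $4v(\cA)-10$ edges.

Call a graph {\it prime} if it is the union of a connected family with at least two members and no set of at most four vertices separates it.

\begin{claim}\label{prime}
If $P$ is prime, $U\subsetneq V(P)$ and $|U|\ge5$, then more than $4|Z|$ edges of $P$ meet $Z=V(P)\setminus U$.
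\end{claim}

\begin{proof}
Each $Z$-component $\cC$ is affinely rigid by (F3). It has $m\ge4$ vertices in $U$. This is clear if $\cC$ is the whole family. Otherwise, by connectivity, some linear relation of the family restricts on $\cC$ to a non-zero stress, and this stress is supported on $U$. We have $\mu(\cC)=m-3$. If $e_Z\le4|Z|$, then Claim~\ref{ext} shows that all $m=4$ and the sets $Z_\cC$ are disjoint. So $P$ is separated by four vertices.
\end{proof}

For a family $\cA$ of $K_4$-terms of a minimal filling, let $\beta(\cA)$ be $\beta$ of their sum, and put
$$
D(\cA)=\varrho(\cA)-2v(\cA)+7\beta(\cA).
$$

\begin{claim}\label{split}
There are prime subgraphs $P_j$ of $\bigcup\cA$ and disjoint families $\cA_j\subset\cA$, with $\bigcup\cA_j\subset P_j$, such that the numbers $b_j=1+\beta(\cA_j)+v(P_j)-v(\cA_j)$ satisfy
$$
\sum_jb_j=O(D(\cA)),\qquad \nul(\cA)\le\sum_j\nul(\cA_j)+O(D(\cA)).
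$$
Moreover, $\nul(\cA_j)=O(b_j)$ whenever $e(P_j)\le4v(P_j)$.
\end{claim}

\begin{proof}
Let $\cC_i$ be the components of the matroid of $\cA$, and let $r_i$ be the rank of $\Omega$ of the sum of $\cC_i$. The family $\cA$ has at most $\beta(\cA)$ pieces. Claim~\ref{iso}, in special position, gives
$$
2(v(\cA)-3\beta(\cA))\le\sum_i\bigl(2(v(\cC_i)-3)-r_i\bigr)+\beta(\cA).
$$
Since $\varrho(\cA)\ge\sum_i(2v(\cC_i)-7)$, we obtain $\sum_i(r_i-1)\le D(\cA)$. Components with more than one member have $r_i\ge2$ by (M). By Claim~\ref{omega}, the sum of $\beta(\cC_i)$ over them is $O(D(\cA))$.

Fix such a component $\cC$, and suppose that at most four vertices separate its union. A circuit that crosses the separator gives a non-zero stress on it, so the separator is a $K_4$. The cliques on either side, together with this $K_4$, again form a connected family. Repeating, we decompose $\cC$ into a tree of prime graphs $P_j$, in which neighbours are glued along copies of $K_4$. Assign each member of $\cC$ to one $P_j$ containing it. This defines the $\cA_j$. For each active hinge of the sum of $\cC$, mark one $P_j$ containing it.

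Consider a subtree with no marks. The active hinges of the sum of its terms lie in the cliques along which it is glued to the rest of the tree. A circuit has at least four members, so $|\cA_j|\ge4-\deg P_j$, where the degree is taken in the tree. By (M), every leaf is marked, and no two adjacent unmarked members both have degree two. Hence the tree has $O(\beta(\cC))$ members.

Now $b_j$ is $O(1+\deg P_j)$ plus the number of marks on $P_j$. Also, the stress spaces of the two sides of a tree edge meet in dimension at most one. Both displayed bounds follow.

For the last assertion, we use induction on the excess $e(P_j)-4v(P_j)+10\in\{0,\ldots,10\}$. Remove from $\cA_j$ the $O(1)$ cliques containing a vertex of minimum degree in $P_j$, obtaining $\cA'$. Since $\varrho(\cA_j)\le e(P_j)-2v(P_j)+3$, we have $D(\cA')=O(b_j)$. By Claim~\ref{prime}, every prime subgraph of $\bigcup\cA'$ has smaller excess than $P_j$. Apply the two bounds and the induction hypothesis to $\cA'$.
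\end{proof}

\begin{claim}\label{few}
In the setting of Claim~\ref{gain}, $|\cK|\le2|Z|+O(wJ+|Z|/w)$ for every $w\ge1$.
\end{claim}

\begin{proof}
Claims~\ref{ext} and~\ref{gain} give $\varrho(\cK)\le2|Z|+O(J)$ and $\beta(\cK)=O(J)$. It remains to bound $\nul(\cK)$. Call a vertex {\it heavy} if it lies in more than $w$ members of $\cK$. There are $O((|Z|+J)/w)$ heavy vertices.

For $Z'\subset Z$, let $f(Z')$ be the number of edges of $\bigcup\cK$ that meet $Z'$ and lie in $Z'\cup T$, minus $4|Z'|$. This function is supermodular. Claim~\ref{gain}, applied to $T\cup Z'$, gives $f(Z')\le J$.

The smallest maximizer of $f$ is contained in all the others. If it contains a vertex that is not heavy, delete this vertex and the cliques containing it, and restrict $f$ to the remaining vertices. The maximum decreases. After at most $J$ deletions, the smallest maximizer $Z^*$ consists of heavy vertices. The remaining family $\cA$ has $D(\cA)=O(wJ)$. Put $H=T\cup Z^*$. By maximality, every set $Z'$ of remaining vertices outside $H$ meets at most $4|Z'|$ edges inside $Z'\cup H$.

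Apply Claim~\ref{split} to $\cA$. The graphs $P_j$ inside $H$ receive $O(J+|Z|/w)$ cliques in total. Every other $P_j$ has at most four vertices in $H$, by Claim~\ref{prime}. Hence $e(P_j)\le4v(P_j)$ and $\nul(\cA_j)=O(b_j)$. Altogether, $\nul(\cK)=O(wJ+|Z|/w)$.
\end{proof}

\subsection{Building a surface}

Let $W$ be as in Lemma~\ref{count}, and put $\eta_0=v\ln^{-0.9}n$. List the blocks that occur in the filling, in the fillings of these blocks, and so on, with each block placed after those that it uses. Place the filling of $\gamma$ last. Call an entry {\it fresh} if it has vertices not covered by the earlier entries.

We first show that there are $O(\eta_0)$ fresh entries. Consider a fresh block with $N$ new vertices.
\begin{itemize}
\item If it has at least five old vertices, then at least $4N+1$ of its edges meet the new ones, by Claim~\ref{blockgain}.
\item Otherwise at least $4N-9$ of its edges meet the new vertices. It also has a 4-dimensional stress that is non-zero on one of these edges. So there are at most $e(W)-\rank_4W=O(\eta_0)$ such blocks, by Claim~\ref{rank}.
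\end{itemize}
By Claim~\ref{gain}, the last entry adds at least $4N-O(\eta_0)$ edges, where $N$ is its number of new vertices. Comparing the total with $e(W)\le4v+O(\eta_0)$ proves the assertion.

For the filling of each fresh entry, let $T$ consist of the earlier vertices, its free vertices, and the vertices of the active hinges of the circulation that it fills. We obtain $Z_i$, $\cK_i$ and $J_i$, with
$$
\sum_i|Z_i|\ge v-O(\eta_0),\qquad \sum_iJ_i=O(\eta_0).
$$
The families $\cK_i$ cover all but $O(\eta_0)$ edges of $W$. Put $w=\ln^{0.45}n$ and $\eta=v/w$. By Claim~\ref{few}, $|\cK_i|\le2|Z_i|+O(\eta_i)$, where $\eta_i=wJ_i+|Z_i|/w$ and $\sum\eta_i=O(\eta)$.

Apply Claim~\ref{facet} to $\cK_i$. By Claim~\ref{gain} and its proof, $\nu\le|\cK_i|-2|Z_i|$ and $\rho\ge|Z_i|$. Therefore,
$$
\sum_\sigma(\deg\sigma-1)\le\tfrac32|\cK_i|+O(\eta_i).
$$
Every term has at least three active hinges, and all but $O(\eta_i)$ of these hinges are active in at least two terms of $\cK_i$. There are at most two hinges inside $X$. It follows that all but $O(\eta_i)$ terms are {\it regular}, meaning that they have exactly three active hinges, each of which is a triangle that is active in exactly two terms of $\cK_i$ and inactive in their sum.

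Glue the regular terms of each $\cK_i$, and let $\Sigma$ be the disjoint union of the resulting surfaces. It has at most $2v+O(\eta)$ triangles and $O(\eta)$ boundary sides. By (M), every component has a boundary, so there are $O(\eta)$ components. The graph of $\Sigma$ is simple, since within one filling the two corners of a side determine its hinge.

In each component, the non-free corners are the edges of a connected graph on the non-free vertices that the component covers. So $\Sigma$ has at least $v-O(\eta)$ non-free surface vertices. By Euler's formula, it has $O(\eta)$ free surface vertices and total genus $O(\eta)$.

\subsection{Counting the surfaces}

Put $\zeta=v\ln^{-0.15}n$, so that $v^{O(\zeta)}=e^{o(v)}$. We simplify $\Sigma$ in three steps, creating $O(\zeta)$ boundary sides in total. After a deletion, we keep only the identifications along sides, so that we still have a surface. Its boundary components are called {\it holes}.

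{\it Step 1: genus.} A graph with $N$ vertices and genus $g$ has a balanced separator of size $O(\sqrt{(g+1)N})$~\cite{GHT}. Apply this repeatedly to the dual graph until all components have at most $\ln^{0.3}n$ triangles. Then delete the $O(\eta)$ components of positive genus. We lose
$$
O\bigl(v\ln^{-0.15}n+\sqrt{\eta v}\,\ln v+\eta\ln^{0.3}n\bigr)=O(\zeta)
$$
triangles, and every component is now a sphere with holes.

{\it Step 2: non-facial 3-cycles.} The three hinges of a 3-cycle are distinct, so by Claim~\ref{omega} they lie in a $K_4$. The non-facial 3-cycles do not cross, and they cut each sphere into a tree of regions. A hole-free region bounded by one such cycle has at least three triangles, contrary to (M). Two adjacent hole-free regions, each bounded by two such cycles, also contradict (M). So there are $O(\zeta)$ non-facial 3-cycles. Delete the triangles at one side of each. Now every 3-cycle bounds a triangle or a hole.

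{\it Step 3: changes of hub.} Call an inner side a {\it junction} if its two triangles have different hubs. Two non-free corners determine the hub, so every junction has exactly one free end. Around an inner surface vertex with node $uu'$, the hub is always $u$ or $u'$. So this vertex lies on an even number of junctions.

Let $M$ be the set of surface vertices that are free or lie on a hole. Then $|M|=O(\zeta)$. By planarity, $O(\zeta)$ junctions have both ends in $M$, or have an end outside $M$ that lies on at least four junctions. The other junctions pair up into paths of length two between free vertices, and these paths form a plane multigraph on $M$.

Call a maximal sequence of consecutive digon faces of this multigraph, with no vertex of $M$ inside, a {\it necklace}. Again by planarity, there are $O(\zeta)$ necklaces, and $O(\zeta)$ paths are not interior to one. Cut out the necklaces and delete the triangles at all junctions outside them.

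We are left with $O(\zeta)$ parts. Each is a necklace or a sphere with holes that has a single hub. Gluing the cliques of a part along its inner sides gives a graph that is determined by the part. In the single-hub case, this graph is a cone. In a necklace, it is a sequence of cones, in which the two vertices of each junction node exchange roles. In both cases, the graph has at most one vertex more than the part.

By Euler's formula, these graphs have at most $v+O(\zeta)$ vertices in total, and their images cover all but $O(\zeta)$ vertices and edges of $W$. So $W$ is obtained from their disjoint union by $O(\zeta)$ identifications and additions of vertices and edges. This can be done in $v^{O(\zeta)}$ ways.

It remains to count the lists of parts. Give a part with $N$ triangles the weight $(4/27)^{N/2}$.

Consider a single-hub part with $\ell$ boundary sides. Fill each hole of length 3 with a face, and each longer hole with an antiprism and a central vertex. This adds $O(\ell)$ vertices and creates no separating triangle. By (\ref{tutte}), these parts have total weight at most $v^{O(\ell)}$.

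A digon of a necklace is a 4-gon with no chord between its free corners. It consists of two triangles or is irreducible. With $q_0=1$ and $\binom{3k}{k}\le(27/4)^k$, the total weight of the digons is at most
$$
\sum_{k\ge0}q_k\left(\frac4{27}\right)^{k+1}\le\frac4{27}\sum_{k\ge0}\frac{2}{(k+1)(2k+1)}=\frac{16\ln2}{27}<\frac12 .
$$
So all necklaces together have weight less than 1.

Thus the possible lists have total weight $v^{O(\zeta)}$. Each has at most $2v+O(\zeta)$ triangles, so there are at most $(27/4)^vv^{O(\zeta)}$ of them. $\Box$

\section{Proof of the second part of Theorem~\ref{main}}\label{s1}

We grow a body from one edge by closing edges and by {\it attaching} a new vertex to both ends of a present edge. Such a body on $v$ vertices has a weakly $K_4$-saturated subgraph with $2v-3$ edges. Assume for now that $\lambda>4/27$ is constant. We write ``polylog'' for $\ln^{O(1)}n$.

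\begin{lemma}\label{embed}
Let $\Gamma$ be a graph on a subset of $[n]$ with no isolated vertices, at most $p^{-3.7}$ edges and maximum degree at most $p^{-2.4}$. Let $R$ be a set of $(1-o(1))n$ other vertices. Add each pair that meets $R$ as an edge independently with probability $p$. Then whp we can grow a body that contains $\Gamma$ and has all its other vertices in $R$.
\end{lemma}

\subsection{Deducing the theorem}

Let $G=G(n,p)$. Fix a set $V_0$ of $\lfloor n/\ln n\rfloor$ vertices and $\lceil\ln^4n\rceil$ further vertices $z_i$, and expose the edges at the $z_i$. Let $U_i$ consist of the vertices of $V_0$ whose first neighbour among the $z_j$ is $z_i$, and let $U=\bigcup U_i$. Whp $|U_i|=p^{-3+o(1)}$ and $|U|=\Theta(p^{-3}\ln^3n)$. Choose $A_i\subset U_i$ of size $\lceil p^{-2.3}\rceil$, and put $A=\bigcup A_i$. Whp the following hold.
\begin{enumerate}
\item[(Q1)] For $u\in U_i$, the graph $G[N(u)\cap A_i]$ is connected. Any two vertices of $U_i$ have a common neighbour in $A_i$.
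\item[(Q2)] For $u\in U\setminus U_i$, let $S$ be the set of neighbours of $u$ in $U_i\setminus A_i$ that are adjacent to both ends of an edge of $G[N(u)\cap A_i]$. Then every vertex of $U_i\setminus A_i$ is adjacent to both ends of an edge of $G[S]$.
\item[(Q3)] Any three vertices have a common neighbour in $U$. The common neighbours in $U$ of any two vertices induce a connected graph with at least one edge.
\end{enumerate}

Properties (Q1) and (Q3) follow from the Chernoff bound and the standard estimate for connectivity. For (Q2), the graph $G[N(u)\cap A_i]$ has $\Theta(p^{-1.6})$ edges and maximum degree $O(p^{-0.3})$. By inclusion--exclusion, each of the $p^{-2+o(1)}$ candidate vertices belongs to $S$ with probability $\Theta(p^{0.4})$, independently of the others. So $|S|=p^{-1.6+o(1)}$. The edges inside $U_i\setminus A_i$ are still unexposed. A given vertex has $p^{-0.6+o(1)}$ neighbours in $S$, and these span an edge except with probability $\exp(-p^{-0.2+o(1)})$.

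Apply Lemma~\ref{embed} to the subgraph $\Gamma$ induced by $A$ and the $z_i$, with $R$ the set of vertices outside $V_0$ and different from the $z_i$. We extend the resulting body to all of $G$.

First attach each $u\in U_i\setminus A_i$ to $z_i$ and a neighbour in $A_i$. By (Q1), and using $z_i$, we can close all edges from $U_i$ to $A_i$, and then all edges inside $U_i$. By (Q2), once a vertex $u\in U\setminus U_i$ has all its edges to $A_i$, we can close all its edges to $U_i$. Apply this first to the vertices of $A$ and then to all of $U$. The body now contains $G[U]$.

Attach each vertex still outside the body to an edge of $G[U]$. Call a vertex {\it settled} if all its edges to $U$ are present. Suppose that $zab$ is a present triangle and that $a,b$ are settled. By (Q3), we can close an edge from $z$ to a common neighbour of $z,a,b$ in $U$, and then all edges from $z$ to $N(z)\cap N(a)\cap U$. Any other $y'\in N(z)\cap U$ has a neighbour $y$ in this set. Repeating the argument with the triangle $zay$ closes $zy'$. So $z$ can be settled.

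The body is linked, so all vertices can be settled. By (Q3), any pair of vertices can then be closed. Hence a subgraph with $2n-3$ edges is weakly saturated in $G$ and in every graph between $G$ and $K_n$. Each of these graphs is itself weakly saturated in $K_n$, so its weak saturation number is at least $\wsat(K_n,K_4)=2n-3$. The standard coupling now covers all larger $p$. $\Box$

\subsection{A scheme for growing the body}

We first describe an abstract scheme for Lemma~\ref{embed}. The vertices of $\Gamma$ are called {\it terminals}, and the other vertices of the scheme are {\it helpers}.

{\it Level 1.} Allow, temporarily, a {\it shortcut} at a helper $z$: adding an edge between two neighbours of $z$. Attachments and shortcuts keep every vertex neighbourhood connected.

Suppose that $u,z_1,z_2,z_3$ is a path and $z_1,z_2$ are helpers. Attach a new helper $z'$ to $z_1z_2$ and a new helper $z''$ to $z_2z_3$. Add $uz'$, $z'z''$ and $uz''$ by shortcuts at $z_1$, $z_2$ and $z'$. This gives the shorter path $u,z'',z_3$. By repetition, we can {\it join} the ends of any path whose inner vertices are helpers, obtaining a path of length two.

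Take a hypercube $\{0,1\}^q$ with $2^q=\Theta(e(\Gamma))$, large enough to give each terminal $u$ its own subcube of between $\deg u$ and $2\deg u$ {\it ports}. Grow by attachments the spanning tree in which the parent of a point is obtained by deleting its last 1.

Consider any other edge of the cube. Its ends have the same last 1, and deleting that 1 gives an edge closer to the origin. These two edges lie in a square with two tree edges. So all remaining edges can be realized as paths of length two by joins, in $q$ stages. Each edge is used in at most $q$ squares.

For each terminal $u$, attach two new helpers to a tree edge at one of its ports, close the edge between them, and attach $u$ to that edge. Join $u$ to its other ports along a spanning tree of the subcube of depth at most $q$.

Assign the edges of $\Gamma$ to disjoint pairs of ports. By Bene\v s's theorem~\cite{Benes}, the pairs can be connected in the cube by paths of length at most $2q$, with each point on $O(q)$ paths. For each edge of $\Gamma$, join its ends along the corresponding path and add the edge by a shortcut.

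Every helper has polylog degree and at most two terminal neighbours. A terminal $u$ has at most $\deg u\cdot\mathrm{polylog}$ neighbours, and two terminals have polylog many common helper neighbours.

{\it Level 2.} We now replace shortcuts by {\it square moves}. A square move adds the edge $uy$ when $u$ and $y$ are connected by a path of length three in the neighbourhood of a helper $z$.

For a shortcut $uy$ at $z$, take a path from $u$ to $y$ in the current level-1 neighbourhood of $z$. It has polylog length. If its length is two, close $uy$, and if it is three, use a square move. Otherwise let it begin with $u,z_1,z_2,z_3$. Attach a new helper $z'$ to $zz_1$ and close $z'z_2$. Attach a new helper $z''$ to $zz'$, and add $uz''$ and $z''z_3$ by square moves. The path becomes shorter, and we repeat.

Regard the terminals as older than all helpers. Then the helpers come singly or in adjacent pairs, and each has at most three older neighbours outside its pair. We call these its {\it roots}. By adding unused partners and private roots, we may assume that all helpers come in pairs with three roots each. The pairs can be arranged in polylog many rounds, with all roots in earlier rounds.

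{\it Level 3.} Put $k=\lceil(\ln\ln n)^2\rceil$ and $m=\lceil\ln n\rceil$. A {\it tile} is an irreducible triangulation of a 4-gon $a,y,c,y'$ with $k$ inner vertices, none of them adjacent to both $a$ and $c$. Surrounding any irreducible triangulation by an antiprism gives a tile. So the number of tiles is $P=(27/4+o(1))^k$.

Consider a square move at $z$ with 4-cycle $a,y_0,c,y_m$. A {\it gadget} for it consists of new vertices $y_1,\ldots,y_{m-1}$, a tile on each 4-gon $a,y_{i-1},c,y_i$, and the edges from $z$ to all new vertices. It has $N=m(k+1)-1$ new vertices and $4N+1$ new edges. Its roots are $z,a,c,y_0,y_m$.

A gadget performs the square move. Extend the three present sides of the 4-cycle to a spanning tree of the triangulated disc, and attach each new vertex to $z$ and its parent. The other edges of the disc form a spanning tree of the dual graph. They can be closed from the leaves inwards, ending with the missing side.

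\subsection{Embedding the scheme}

Set aside $o(n)$ vertices of $R$ for the first edge and the private roots. Give each round its own reservoir of $n/\mathrm{polylog}$ vertices, so that the reservoirs have $o(n)$ vertices in total. The rest of $R$ is the reservoir for a final round, in which all gadgets are embedded.

Each round consists of at most $p^{-3.7-o(1)}$ {\it tasks}, which are pairs or gadgets with given roots. The required edges meet the current reservoir and are unexposed. A helper or a pair of terminals occurs among the roots of polylog many tasks. A single terminal occurs in at most $p^{-2.4-o(1)}$ tasks.

By Haxell's theorem~\cite{Hax}, vertex-disjoint solutions of all tasks exist under the following condition: for every non-empty set $I$ of tasks and every set $Z$ of at most $2N|I|$ reservoir vertices, some task in $I$ has a solution avoiding $Z$. Fix $I$ and $Z$, and note that $Z$ is a negligible part of the reservoir. By the union bound, it suffices to show that the condition fails with probability at most $\exp(-|I|\ln^{10}n)$.

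Choose $I'\subset I$ with $|I'|\ge|I|/\mathrm{polylog}$ such that any two tasks have at most one common root, which is then a terminal. Let $g,g'$ be the edge sets of two independent uniformly random potential solutions for tasks in $I'$ that avoid $Z$. By Janson's inequality~\cite[Theorem 2.18]{JLR}, the failure probability is at most $e^{-1/\Theta}$, where
$$
\Theta={\sf E}\bigl[p^{-|g\cap g'|}\mathbf 1_{g\cap g'\ne\varnothing}\bigr].
$$
We show that $|I'|\Theta$ is smaller than every negative power of $\ln n$.

{\it Different tasks.} Here $g$ and $g'$ have $j$ common new vertices with probability at most $p^{(4-o(1))j}$. Their common edges form a planar graph, since the apex $z$ of a gadget is not a common root. Without a common root, an overlap has $j\ge2$ and at most $3j-5$ edges, so the conditional expectation is at most $p^{7-o(1)}$. With a common root, it has at most $3j-2$ edges, which gives $p^{3-o(1)}$. The total contribution to $|I'|\Theta$ is at most $p^{3.3-o(1)}+p^{0.6-o(1)}$.

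{\it The same pair.} One common vertex carries at most three common edges, and two carry at most seven. The contribution is at most $p^{1-o(1)}$.

{\it The same gadget.} Fix $g$. It suffices to bound the sum of ${\sf P}(S\subset g')p^{-|S|}$ over all non-empty $S\subset g$. Let $S$ touch $\nu$ new vertices, and put $\delta=4\nu-|S|$.

We distribute $\delta+1$ among the tiles. A touched vertex $y_i$, $0<i<m$, contributes 4 minus the number of its edges in $S$ to $z,a,c$. This is at least 1, and we split it equally between its two tiles. The vertices $y_0,y_m$ count as touched and contribute $1/2$ each. If $A$ is the set of touched inner vertices of a tile, that tile also receives $4|A|$ minus the number of edges of $S$ that meet $A$.

Call a tile {\it full} if $S$ contains all gadget edges that lie within the tile or join it to $z$. Call it {\it empty} if none of its vertices other than $a,c$ is touched, and {\it partial} otherwise. Full and empty tiles receive 0. By planarity, the number of edges of the tile that meet a non-empty $A$ and have no untouched end other than $a,c$ is bounded as follows.
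\begin{itemize}
\item If both $y_{i-1}$ and $y_i$ are touched, it is at most $3|A|+1$. By irreducibility, equality holds only for the whole tile.
\item Otherwise it is at most $3|A|-1$. To see this, add the edge $ac$ and use that no inner vertex is adjacent to both $a$ and $c$.
\end{itemize}
So every partial tile receives at least $1/2$, and the number $\tau$ of partial tiles is at most $2\delta+2$. If only one of $y_{i-1},y_i$ is touched, a tile that receives $1/2$ has $A=\varnothing$.

Generate $g'$ by choosing its tiles independently and then labelling its vertices at random. There are $n^{o(\tau)}$ ways to choose the partial tiles, the edges of $S$ in them, and the positions of their vertices in $g'$. These data determine $S$, up to a bounded number of choices per partial tile.

If $S\subset g'$, each full tile of $g$ is a tile of $g'$, because $g'$ has no separating triangles in its disc and all tiles have the same size. Given the position of one of its ends, there are at most two choices for this tile. It has the required shape with probability $1/P$, and the positions of its vertices are then determined. Each touched vertex receives the required label with probability at most $1/n'$, where $n'=(1-o(1))n$. Put
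$$
M=P\,(n'p^4)^{k+1}=\left(\frac{27\lambda}{4}+o(1)\right)^k .
$$
This is $n^{o(1)}$, but it exceeds every power of $\ln n$. A set $S$ with $f$ full tiles contributes at most $n^{o(\tau+1)}p^\delta(2/M)^f$.

The sets with $\delta\ge1$ contribute $p^{1-o(1)}$ in total. Now let $\delta\le0$. If all $y_i$ are touched, then $f\ge m-2$ and $\delta\ge-1$, so the contribution is $n^{-\omega(1)}$. Otherwise there are two tiles with exactly one touched end. They receive $1/2$ each and are the only partial tiles. Then $S$ consists of an initial and a final run of full tiles. In this case $\nu=f(k+1)$, $\delta=0$, and no positions need to be chosen. These sets contribute at most
$$
\sum_{f\ge1}(f+1)(2/M)^f=O(1/M).
$$

This proves the required bound on $\Theta$. So whp every round succeeds, and Lemma~\ref{embed} and Theorem~\ref{main} follow. $\Box$

\end{document}
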